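\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal Affine Shifts for Jacobi Zeros]
{Optimal Affine Shifts for Jacobi Zeros: A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 33C45; Secondary 34C10, 34L15, 26D05}

\keywords{Jacobi polynomials, zeros, affine scaling, Gautschi's
conjectures, virial identity, optimal constants}

\begin{document}

\begin{abstract}
Let $\cos\theta_{n,k}$ be the zeros of the Jacobi polynomial
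$P_n^{(\alpha,\beta)}$. For all $\alpha,\beta>-1$ we find every real
$\sigma$ for which the sequences $(n+\sigma)\theta_{n,k}$ are all
nondecreasing in $n$, and every $\sigma$ for which they are all
nonincreasing. Whenever an admissible shift exists, the optimal one is
determined by the largest zero alone. It equals $(\alpha+\beta+1)/2$, or
is given in closed form by the zeros of degrees one and two, except in a
bounded region between the ellipses $\alpha^2+3\beta^2=1$ and
$\alpha^2+15\beta^2=4$. There it is attained at the turning point of a
unimodal sequence, and the critical degree can be arbitrarily large. The
sufficient conditions of Castillo and Rafaeli are thus replaced by
necessary and sufficient ones, and their bounds in terms of Bessel zeros
are sharpened.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>-1$, and denote the zeros of the Jacobi polynomial
$P_n^{(\alpha,\beta)}$ by $\cos\theta_{n,k}$, where
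\[
0<\theta_{n,1}<\cdots<\theta_{n,n}<\pi.
\]
We ask for which real numbers $\sigma$ one has
\begin{equation}
(n+\sigma)\theta_{n,k}\leq(n+1+\sigma)\theta_{n+1,k},
\quad n\geq1,\quad 1\leq k\leq n,
\label{eq:up}
\end{equation}
and for which one has
\begin{equation}
(n+\sigma)\theta_{n,k}\geq(n+1+\sigma)\theta_{n+1,k},
\quad n\geq1,\quad 1\leq k\leq n.
\label{eq:down}
\end{equation}

The case $\sigma=0$, $k=1$ of~\eqref{eq:up} was proposed by Gautschi and
Leopardi~\cite{GL} in connection with approximation on spheres. Gautschi
then stated conjectures for all the zeros, first with
$\sigma=0$~\cite{Ga} and afterwards with the spectral shift
\[
\rho\coloneqq\frac{\alpha+\beta+1}{2}
\]
in~\cite{Gb}. For $|\alpha|,|\beta|\leq1/2$, inequality~\eqref{eq:up}
with $\sigma=\rho$ goes back to Ahmed, Laforgia, and Muldoon~\cite{ALM}.
Lun and Rafaeli~\cite{LR} treated large parts of the conjectured regions
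by Sturm's method.

Castillo and Rafaeli~\cite{CR} proved both conjectures and introduced the
general shift. Put
\begin{gather*}
A\coloneqq\frac{1-4\alpha^2}{16},
\quad
B\coloneqq\frac{1-4\beta^2}{16},\\
R(x)\coloneqq\frac{1-x\cot x}{\sin^2x},
\quad
T(x)\coloneqq\frac{1+x\tan x}{\cos^2x},
\quad
\Phi\coloneqq AR+BT,
\end{gather*}
for $0<x<\pi/2$. Their Theorems~2.1 and~2.2 state that~\eqref{eq:up}
holds if $|\beta|\leq1/2$ and $-1<\sigma\leq\sigma_\uparrow$, and
that~\eqref{eq:down} holds if $|\beta|\geq1/2$ and
$\sigma\geq\sigma_\downarrow$, where
\[
\sigma_\uparrow\coloneqq\rho+\frac{\min\{0,\inf\Phi\}}{1+\rho},
\quad
\sigma_\downarrow\coloneqq\rho+\frac{\max\{0,\sup\Phi\}}{1+\rho}.
\]
They showed that these are the exact thresholds for the pointwise
monotonicity of a rescaled potential, and made no claim that they are the
thresholds for the zeros.

We determine the thresholds for the zeros, for all parameters. The degree
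is treated as a continuous variable. The motion of a zero is then
governed by an average of $\Phi$ against the square of the solution, and
we compare these averages for different zeros and degrees. The profile
$\Phi$ and the cancellation at the singular endpoint are taken
from~\cite{CR}. The other tools are classical: virial
identities~\cite{Hirschfelder}, the Liouville--Green approximation, and
analytic perturbation theory~\cite{Kato}. The rescaled eigenvalue of
Section~\ref{sec:between} is a counterpart of the one whose monotonicity
Ashbaugh and Benguria proved for spherical caps~\cite[Theorem~1.2]{AB}.

Section~\ref{sec:main} states the results. Sections~\ref{sec:motion}
and~\ref{sec:trig} contain the averaging formula and some elementary
inequalities. Section~\ref{sec:between} treats the parameters between the
two ellipses. For the remaining parameters,
Sections~\ref{sec:higher} and~\ref{sec:lowest} estimate the higher
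degrees and the lowest degree, and Section~\ref{sec:completion} compares
the estimates. Section~\ref{sec:bessel} gives the application to Bessel
zeros.

\section{Main results}
\label{sec:main}

By interlacing, $\theta_{n+1,k}<\theta_{n,k}$. Define
\[
s_{n,k}\coloneqq\frac{\theta_{n+1,k}}{\theta_{n,k}-\theta_{n+1,k}}-n,
\]
so that
\begin{equation}
(n+1+\sigma)\theta_{n+1,k}-(n+\sigma)\theta_{n,k}
=(s_{n,k}-\sigma)(\theta_{n,k}-\theta_{n+1,k}).
\label{eq:factor}
\end{equation}
The first of these numbers is an elementary function of the parameters:
\[
s_{1,1}=\frac{2\theta_{2,1}-\theta_{1,1}}{\theta_{1,1}-\theta_{2,1}},
\]
where
\begin{equation}
\begin{aligned}
\cot^2\frac{\theta_{1,1}}2&=\frac{\beta+1}{\alpha+1},\\
\cot^2\frac{\theta_{2,1}}2&=\frac1{\alpha+1}
\left(\beta+2+\sqrt{\frac{(\beta+2)(\alpha+\beta+3)}{\alpha+2}}\right).
\end{aligned}
\label{eq:explicit}
\end{equation}

\begin{theorem}\label{thm:up}
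Let $\alpha,\beta>-1$ and $\sigma\in\mathbb R$. Then~\eqref{eq:up} holds
if and only if $|\beta|\leq1/2$ and $\sigma\leq S_\uparrow$, where
\[
S_\uparrow\coloneqq
\begin{cases}
\rho,&\alpha^2+3\beta^2\leq1,\\
s_{1,1},&\alpha^2+3\beta^2>1,\ \ \alpha^2+15\beta^2\geq4,\\
s_{N,1},&\alpha^2+3\beta^2>1,\ \ \alpha^2+15\beta^2<4.
\end{cases}
\]
In the last case $N$ is the least integer $n\geq1$ with
$s_{n,1}\leq s_{n+1,1}$, and such an integer exists.
\end{theorem}

\begin{theorem}\label{thm:down}
Let $\alpha,\beta>-1$ and $\sigma\in\mathbb R$. Then~\eqref{eq:down}
holds if and only if $|\beta|\geq1/2$ and $\sigma\geq S_\downarrow$,
where
\[
S_\downarrow\coloneqq
\begin{cases}
\rho,&\alpha^2+3\beta^2\geq1,\\
s_{1,1},&\alpha^2+3\beta^2<1,\ \ \alpha^2+15\beta^2\leq4,\\
s_{N,1},&\alpha^2+3\beta^2<1,\ \ \alpha^2+15\beta^2>4.
\end{cases}
\]
In the last case $N$ is the least integer $n\geq1$ with
$s_{n,1}\geq s_{n+1,1}$, and such an integer exists.
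\end{theorem}

The first case of each theorem agrees with the threshold of~\cite{CR}.
The other two always improve it, and the third cannot be reduced to a
bounded range of degrees.

\begin{corollary}\label{cor:consequences}
Let $|\beta|\leq1/2$ in statements about~\eqref{eq:up}, and
$|\beta|\geq1/2$ in statements about~\eqref{eq:down}.
\begin{enumerate}
\item Each of~\eqref{eq:up} and~\eqref{eq:down} holds for all $n$ and $k$
as soon as it holds for all $n$ and $k=1$.
\item If $\alpha^2+3\beta^2>1$, then $\sigma_\uparrow<S_\uparrow<\rho$.
If $\alpha^2+3\beta^2<1$, then $\rho<S_\downarrow<\sigma_\downarrow$.
\item In the third case of either theorem, $N\to\infty$ as the parameters
approach a point of $(-1,\infty)^2$ with $\alpha^2+3\beta^2=1$ and
$|\beta|\ne1/2$.
\end{enumerate}
\end{corollary}

The gain is unbounded. For fixed $|\beta|\leq1/2$,
\eqref{eq:explicit} gives
\[
S_\uparrow\sim
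\frac{\pi\sqrt\alpha}
{2\bigl(\sqrt{\beta+2+\sqrt{\beta+2}}-\sqrt{\beta+1}\bigr)},
\quad\alpha\to\infty.
\]
For $\beta=\pm1/2$, on the other hand,
$\sigma_\uparrow=\rho+A/(1+\rho)$ tends to $\beta+2$.

Since
\[
4(A+3B)=1-\alpha^2-3\beta^2,
\quad
4(A+15B)=4-\alpha^2-15\beta^2,
\]
the third and second cases of the theorems correspond, respectively, to
the next two propositions.

\begin{proposition}\label{prop:between}
Let $B\ne0$ and $-15<A/B<-3$. Then $Bs_{n,k}>Bs_{n,1}$ for
$2\leq k\leq n$. Moreover, there is an $N\geq1$ such that
$b_n\coloneqq B(s_{n,1}-\rho)$ satisfies
\[
b_1>\cdots>b_N\leq b_{N+1}<b_{N+2}<\cdots<0.
\]
\end{proposition}

\begin{proposition}\label{prop:lowest}
Let $A\ne0$, $AB\leq0$, and $|A|\geq15|B|$. Then $As_{n,k}<As_{1,1}$ for
all $n\geq2$ and $1\leq k\leq n$.
\end{proposition}

These statements also give the cases of equality when $\sigma$ is the
optimal shift. In the second case of either theorem, equality occurs only
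for $n=k=1$. In the third it occurs only for $(n,k)=(N,1)$, and for
$(N+1,1)$ if $s_{N+1,1}=s_{N,1}$.

\section{Liouville normal form and the motion of the zeros}
\label{sec:motion}

Write $x_{n,k}\coloneqq\theta_{n,k}/2$ and $\gamma_n\coloneqq n+\rho$.
For real $\gamma=\nu+\rho$ with $\nu\geq1$, put
\[
u(x)\coloneqq(\sin x)^{\alpha+1/2}(\cos x)^{\beta+1/2}\,
{}_2F_1(-\nu,\nu+2\rho;\alpha+1;\sin^2x).
\]
As in~\cite[(4.24.2)]{Szego}, the hypergeometric equation becomes
\begin{equation}
u''+4Qu=0,
\quad
Q\coloneqq\gamma^2+\frac A{\sin^2x}+\frac B{\cos^2x},
\quad 0<x<\frac\pi2.
\label{eq:ode}
\end{equation}
Near the origin, $u$ is $x^{\alpha+1/2}$ times a function analytic in
$(x^2,\gamma)$ and equal to $1$ at $x=0$. Hence the Wronskian of two such
solutions is $O(x^{2\alpha+2})$ and tends to zero; compare
\cite[Lemma~3.1]{CR}. The same is true of $u'\dot u-u\dot u'$, where
$\dot u=\partial u/\partial\gamma$. Since
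$(u'\dot u-u\dot u')'=8\gamma u^2$, a zero $X\in(0,\pi/2)$ of $u$ moves
according to
\begin{equation}
\frac{dX}{d\gamma}=-\frac{8\gamma}{u'(X)^2}\int_0^Xu^2\,dx.
\label{eq:motion}
\end{equation}
Thus the $k$th positive zero $X$ is a decreasing analytic function of
$\gamma\geq\gamma_k$, equal to $x_{n,k}$ at $\gamma_n$. We also regard
$\gamma$ as a function of $X$, and write
\[
\av g\coloneqq\int_0^Xgu^2\,dx\Big/\int_0^Xu^2\,dx,
\quad
\tau=\tau_k\coloneqq\frac{\av\Phi}\gamma.
\]

\begin{lemma}[Virial identity]\label{lem:virial}
Let $f$ be odd and smooth on $[-X,X]$. Then
$-\gamma\gamma'(X)f(X)=\av{\mathcal Lf}$, where
\[
\mathcal Lf\coloneqq\gamma^2f'
+A\frac{f'-f\cot x}{\sin^2x}
+B\frac{f'+f\tan x}{\cos^2x}+\frac{f'''}{16}.
\]
In particular,
\begin{align}
-\gamma'(X)X&=\gamma+\tau,\label{eq:v1}\\
-\gamma'(X)\sin X&=
\Bigl\langle\Bigl(\gamma-\frac1{16\gamma}\Bigr)\cos x
+\frac B{\gamma\cos^3x}\Bigr\rangle,\label{eq:v2}\\
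-\gamma\gamma'(X)\sin X\cos X&=
\bigl(\gamma^2-\tfrac14\bigr)\av{\cos2x}-A+B.\label{eq:v3}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:ode},
\[
\bigl[f(u'^2+4Qu^2)-f'uu'+\tfrac12f''u^2\bigr]'=8(\mathcal Lf)u^2.
\]
At the origin the coefficient of $x^{2\alpha}$ in the bracket is a
multiple of $(\alpha+\frac12)^2+4A-(\alpha+\frac12)=0$, so the bracket is
$O(x^{2\alpha+2})$. Integrate over $(0,X)$ and use~\eqref{eq:motion}. The
special cases are $f=x$, $f=\sin x$, and $f=\sin x\cos x$.
\end{proof}

\begin{lemma}\label{lem:mean}
The number $s_{n,k}-\rho$ is the mean of $\tau_k$ with respect to $dX$
over $[x_{n+1,k},x_{n,k}]$. Let $\tilde\tau>-\gamma$ be continuous on
$[\gamma_n,\gamma_{n+1}]$, and let $\tilde X>0$ solve
$d\log\tilde X/d\gamma=-1/(\gamma+\tilde\tau)$. If
$\tau_k\geq\tilde\tau$, then $s_{n,k}-\rho$ is at least the mean of
$\tilde\tau$ with respect to $d\tilde X$. The same holds for reversed or
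strict inequalities.
\end{lemma}

\begin{proof}
We have $\tilde\tau=-d(\gamma\tilde X)/d\tilde X$. Its mean is therefore
$(\ell-1)^{-1}-\gamma_n$, where
\[
\ell\coloneqq\frac{\tilde X(\gamma_n)}{\tilde X(\gamma_{n+1})}
=\exp\int_{\gamma_n}^{\gamma_{n+1}}\frac{d\gamma}{\gamma+\tilde\tau}.
\]
This mean increases with $\tilde\tau$. By~\eqref{eq:v1}, it equals
$s_{n,k}-\rho$ when $\tilde\tau=\tau_k$.
\end{proof}

As $\Phi$ is bounded on $(0,x_{1,1}]$, it follows that
\begin{equation}
\lim_{n\to\infty}s_{n,1}=\rho.
\label{eq:limit}
\end{equation}

\section{Trigonometric inequalities}
\label{sec:trig}

The operator $1+\frac x2\frac d{dx}$ sends $\csc^2x$ to $R$ and
$\sec^2x=4\csc^22x-\csc^2x$ to $T$. Hence
\begin{equation}
R=\sum_{j\geq0}r_jx^{2j},
\quad
T=\sum_{j\geq0}(4^{j+1}-1)r_jx^{2j},
\label{eq:series}
\end{equation}
with $r_j=2(j+1)(2j+1)\zeta(2j+2)\pi^{-2j-2}$. In particular, $R$
increases from $1/3$ to $1$, one has $T>3R$, and
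\[
\Psi\coloneqq T-15R+4=\sum_{j\geq2}(4^{j+1}-16)r_jx^{2j}
\]
is positive and increasing. We shall also use
\[
F(y)\coloneqq\int_0^\infty\frac{ds}{\cosh s+y},
\quad
F_1\coloneqq-F',
\quad y\geq0.
\]
The function $F_1$ is positive, decreasing, and convex, with $F_1(0)=1$.
One has
\begin{equation}
F(\cos x)=\frac x{\sin x},
\quad
F_1(\cos x)=R(x),
\quad
yF+(1-y^2)F_1=1.
\label{eq:F}
\end{equation}

\begin{lemma}\label{lem:F}
The function $(1+\frac59y)F(y)$ decreases on $[0,1/2]$.
\end{lemma}

\begin{proof}
The derivative of $(1+\frac59\cos x)x/\sin x$ has the sign of
$(1+\frac59\cos x)\sin x-x(\frac59+\cos x)$. At $x=\pi/3$ this equals
$23\sqrt3/36-19\pi/54>0$. Its derivative $(x-\frac{10}9\sin x)\sin x$ is
positive on $[\pi/3,\pi/2]$.
\end{proof}

Throughout the proofs, terminating decimals are exact rational numbers.

\begin{lemma}\label{lem:rational}
For $y=\cos x\in(0,1)$,
\[
F_1(y)\geq\frac1{1+1.575y+0.45y^2},
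\quad
\Psi(x)\leq\frac53\,\frac{\sin^4x}{\cos^3x}.
\]
\end{lemma}

\begin{proof}
From~\eqref{eq:F}, $y(1-y^2)F_1'=(1+2y^2)F_1-1$. For
$r(y)=1+a_1y+a_2y^2$ this gives
\[
\left[\frac{(1-y^2)^{3/2}}y\Bigl(F_1-\frac1r\Bigr)\right]'
=-\frac{\sqrt{1-y^2}}{r^2}
\bigl(a_1^2-a_2-2+a_1(2a_2-1)y+a_2^2y^2\bigr).
\]
The last factor is $(0.175-0.45y)^2$ for $(a_1,a_2)=(1.575,0.45)$, and
$0.16(1-y)^2$ for $(a_1,a_2)=(1.6,0.4)$. The bracket vanishes at $y=1$,
so $F_1\geq1/r$ for both choices.

Now $T=(1-(1-y^2)^2R)/y^4$, and the second choice yields
\[
\Psi\leq\frac{(1-y^2)^2}{y^3}\,
\frac{4(2+7y+12y^2+2y^3)}{(1+y)^2(5+8y+2y^2)}.
\]
The last fraction is at most $5/3$, because
$1+y(6-29y+36y^2)+10y^4>0$.
\end{proof}

\begin{lemma}\label{lem:absorb}
If $0<h<1$ and $1/\av R-1\leq14h/9$, then $\av\Psi\geq(1-h)\av T$.
\end{lemma}

\begin{proof}
Put $z=4x^2/\pi^2$. For $j\geq2$, the coefficient of $z^j$ in $\Psi$
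exceeds $0.8(j+1)(2j+1)(1-4^{1-j})\geq9(j-1)$, so
$\Psi\geq9z^2/(1-z)^2$. The coefficients of $R$ in $z$ are positive, have
sum $1$, and begin with $1/3$ and $\pi^2/30<1/3$. Thus $3R\leq1+z+z^2$,
whence $(3R-1)/(1-R)\leq2z/(1-z)$ and
\[
\Psi\geq\frac94\left(\frac{3R-1}{1-R}\right)^2.
\]
The right-hand side is convex in $R$. With $\xi=1/\av R-1$, Jensen's
inequality and the definition of $\Psi$ give
\[
\av\Psi\geq\frac{9(2-\xi)^2}{4\xi^2},
\quad
\av T-\av\Psi=\frac{11-4\xi}{1+\xi}.
\]
Since $h/(1-h)\geq9\xi/(14-9\xi)$, it suffices to show that
\[
81(2-\xi)^2(1+\xi)-4\xi(11-4\xi)(14-9\xi)
=324-616\xi+377\xi^2-63\xi^3
\]
is positive on $[0,14/9]$. This cubic is convex there, and at $\xi=8/7$
it has value greater than $18$ and slope $-8/7$.
\end{proof}

\section{Parameters between the two ellipses}
\label{sec:between}

In this section $B\ne0$ and $-15<A/B<-3$.

\begin{lemma}\label{lem:third}
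Along the first zero, $\Lambda(X)\coloneqq4X^2\gamma(X)^2$ satisfies
$B\Lambda'''(X)<0$ for $0<X<x_{1,1}$.
\end{lemma}

\begin{proof}
Write $A\csc^2x+B\sec^2x=Ax^{-2}+\sum_{j\geq0}v_jx^{2j}$, so that
$v_j=(A+(4^{j+1}-1)B)r_j/(j+1)$. For $j\geq1$, the number $v_j/B$ is
positive and less than the coefficient of $x^{2j}$ in $\tan^2x$. For
$0\leq r\leq1$, put
\[
W_0(r)\coloneqq4\sum_{j\geq1}v_jX^{2j+2}r^{2j},
\quad
W_i\coloneqq X^i\partial_X^iW_0,
\quad
M_i\coloneqq\max|W_i|.
\]
For $0\leq i\leq3$, the function $W_i/B$ is nonnegative and increasing in
$r$. Moreover,
\begin{equation}
|W_1|\leq\tfrac16|W_3|,
\quad
|W_2|\leq\tfrac12|W_3|,
\quad
M_i\leq|B|X^i\partial_X^i(4X^2\tan^2X).
\label{eq:W}
\end{equation}

If $B>0$, then $B\leq1/16$ and $\alpha^2+15\beta^2<4$. The
Cauchy--Schwarz inequality gives $\alpha-4\beta<3$, so $\tan X<2$
by~\eqref{eq:explicit}. Hence
\[
M_0\leq1.23,\quad M_1\leq9.25.
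\]
If $B<0$, then $\alpha^2+3\beta^2<1$. Thus $|B|<1/48$ and
$\alpha-3\beta<2$, so $X<\pi/3$ and
\[
M_0\leq0.28,\quad M_1\leq1.88,\quad M_2\leq13.9.
\]

Let $j_{\alpha,i}$ be the positive zeros of $J_\alpha$. Let $\mathcal H$
be the self-adjoint realisation of $-d^2/dr^2-4A/r^2$ in $L^2(0,1)$ with
eigenfunctions $\sqrt rJ_\alpha(j_{\alpha,i}r)$ and eigenvalues
$j_{\alpha,i}^2$. The normalised multiple $\phi$ of $u(Xr)$ satisfies the
boundary conditions of $\mathcal H$ and has no zero in $(0,1)$. It is
therefore the ground state of $\mathcal H-4v_0X^2-W_0$, with eigenvalue
$\Lambda$.

Interlacing and Rayleigh's bounds~\cite[\S\S15.22, 15.51]{Watson} give
\[
j_{\alpha,2}^2>j_{\alpha+2,1}^2>4(\alpha+3)\sqrt{\alpha+4},
\quad
j_{\alpha,1}^2<2(\alpha+1)(\alpha+3).
\]
The difference $2(\alpha+3)(2\sqrt{\alpha+4}-\alpha-1)$ of these bounds
is log-concave on $[-1,2]$ and exceeds $13$ at both ends. So the spectral
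gap above $\Lambda$ exceeds $13-M_0>g\coloneqq11.7$. The reduced
resolvent $\mathcal G$ at $\Lambda$ thus satisfies
$0\leq\mathcal G\leq1/g$.

The third-order Rayleigh--Schr\"odinger
formula~\cite[Chapters~II and~VII]{Kato} reads
\begin{equation}
-X^3\Lambda'''=\av{W_3}+6(W_1\phi,\mathcal GW_2\phi)
+6\bigl(\mathcal GW_1\phi,(W_1-\av{W_1})\mathcal GW_1\phi\bigr),
\label{eq:RS}
\end{equation}
where $\av{W_i}=(\phi,W_i\phi)$. We have
$\|W_i\phi\|^2\leq M_i\av{|W_i|}$ and $|W_1-\av{W_1}|\leq M_1$.
By~\eqref{eq:W}, the last two terms of~\eqref{eq:RS} are bounded in
modulus by
\[
\frac{\sqrt{3M_1M_2}}g\av{|W_3|}
\quad\text{and}\quad
\frac{M_1^2}{g^2}\av{|W_3|}.
\]
For $B<0$ the two coefficients have sum less than $0.8$, which proves the
assertion.

For $B>0$ we have $M_1<g$, and it remains to see that the middle term is
nonnegative. Put $I_i(r)=\int_0^r(W_i-\av{W_i})\phi^2$. This is
nonpositive because $W_i$ increases. If $\mathcal GW_2\phi=\eta\phi$,
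then $\phi^2\eta'=-I_2$, and integration by parts gives
\[
(W_1\phi,\mathcal GW_2\phi)=\int_0^1I_1I_2\,\phi^{-2}\,dr\geq0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:between}]
By~\eqref{eq:series}, $\Phi/B$ is strictly increasing and negative near
the origin. For fixed $\gamma$, passing from the first zero to a later
one adds weight only to the right of the first zero. Hence
$B\tau_k>B\tau_1$ for $k\geq2$, and Lemma~\ref{lem:mean} gives the first
assertion.

Put $G=X\gamma(X)$ along the first zero, so that $\tau_1=-G'$ and
$\Lambda'''=8(GG'''+3G'G'')$. By Lemma~\ref{lem:third}, $B\tau_1''>0$
wherever $\tau_1'=0$. Thus $B\tau_1$ has no local maximum in
$(0,x_{1,1})$. Its maximum on $[x_{n+2,1},x_{n+1,1}]$ is therefore
attained at an endpoint, beyond which it is strictly larger. Taking means
gives
\[
b_{n+1}<\max\{b_n,b_{n+2}\}.
\]
Finally, $b_n\to0$ by~\eqref{eq:limit}, and $b_n<0$ for large $n$ because
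$x_{n,1}\to0$. So there is a least $N$ with $b_N\leq b_{N+1}$, and the
sequence increases strictly from $N+1$ onwards.
\end{proof}

\section{Upper bounds for the higher degrees}
\label{sec:higher}

Until Proposition~\ref{prop:lowest} is proved, we assume its hypotheses.
They leave three cases:
\begin{enumerate}
\item[(I)] $\alpha>1/2$ and $|\beta|\leq1/2$;
\item[(II)] $\alpha<-1/2$ and $|\beta|\leq1/2$;
\item[(III)] $|\alpha|<1/2$ and $1/2\leq|\beta|<0.52$.
\end{enumerate}
Here $A<0\leq B$ in (I) and (II), and $B\leq0<A$ in (III). Put
\[
a\coloneqq|A|-15|B|\geq0,
\quad
d_{n,k}\coloneqq(\sgn A)(s_{n,k}-\rho).
\]
Then $a$ and $B$ do not both vanish, and
\begin{equation}
(\sgn A)\Phi=aR+|B|(4-\Psi).
\label{eq:split}
\end{equation}
We have to prove that $d_{n,k}<d_{1,1}$ for $n\geq2$. Write
\[
p\coloneqq\alpha+1,\quad
q\coloneqq\beta+1,\quad
v\coloneqq\sqrt{q+1},\quad
t\coloneqq\sqrt{\gamma_1},\quad
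\kappa\coloneqq t^2+\tfrac12.
\]
Thus $2t^2=p+q+1$. In case (I), $t^2>7/4+\beta/2\geq3/2$. In the other
cases, $3/4<t^2<2.01$. Finally, let
\[
c\coloneqq\sqrt{\gamma^2+A},
\quad
w\coloneqq\gamma+c,
\]
and let $c_n,w_n$ be their values at $\gamma_n$.

\begin{lemma}\label{lem:upper}
Let $n\geq2$ and $0\leq Y\leq\cos x_{n,k}$. Suppose that
$Y\leq c_n/(2\gamma_n)$ if $A<0$, and that $Y\leq1/4$ if $A>0$. Put
\[
\mu\coloneqq\frac a{1+\frac59Y}
+4|B|\max_{\gamma_n\leq\gamma\leq\gamma_{n+1}}\frac w\gamma.
\]
Then
\[
d_{n,k}\leq
\begin{cases}
\frac12\mu\,(w_n^{-1}+w_{n+1}^{-1}),&A<0,\\[3pt]
\frac14\mu\,(\gamma_n^{-1}+\gamma_{n+1}^{-1}),&A>0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in[\gamma_n,\gamma_{n+1}]$, and put
\[
\lambda\coloneqq\frac\gamma c,
\quad
R_*\coloneqq\frac\gamma{(1+\frac59Y)w},
\quad
f(x)\coloneqq\lambda\sin x\,F(\lambda\cos x).
\]
This multiplier is suggested by the Liouville--Green approximation for
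$B=0$. By~\eqref{eq:F},
\[
f'=1+(\lambda^2-1)F_1(\lambda\cos x),
\quad
f'-f\cot x=\lambda^2\sin^2x\,F_1(\lambda\cos x).
\]
Since $\gamma^2(\lambda^2-1)+A\lambda^2=0$, Lemma~\ref{lem:virial} gives
\begin{equation}
\gamma^2+\av\Phi=\frac X{f(X)}
\Bigl\langle\gamma^2+B\frac{f'+f\tan x}{\cos^2x}
+\frac{f'''}{16}\Bigr\rangle.
\label{eq:exact}
\end{equation}
The function $F_1(\lambda\cos x)$ is increasing and convex on
$[0,\pi/2]$, with values in $(0,1]$.

If $A<0$, then $f'\geq1$ and $f'',f'''\geq0$. Thus $x/f(x)$ decreases. As
$X\leq\arccos Y$ and $Y\leq\lambda Y\leq1/2$, Lemma~\ref{lem:F} gives
\[
\frac X{f(X)}\geq\frac{F(Y)}{\lambda F(\lambda Y)}
\geq\frac{\lambda^{-1}+\frac59Y}{1+\frac59Y}
=1+\frac{AR_*}{\gamma^2}\geq h\coloneqq\frac c\gamma.
\]
So the right-hand side of~\eqref{eq:exact} is at least
$\gamma^2+AR_*+hB\av T$. Also
$1/R_*-1\leq(1+h)(1+\frac5{18}h)-1\leq14h/9$.

If $A>0$, put $h\coloneqq\lambda^2$. Then $h\leq f'\leq1$ and
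$f'',f'''\leq0$, and the same argument gives
$1\leq X/f(X)\leq1+AR_*/\gamma^2$. So the right-hand side
of~\eqref{eq:exact} is at most $\gamma^2+AR_*+hB\av T$. Here
$\gamma>1.99$ and $A\leq1/16$. Hence $c/\gamma<1.01$, $h>0.98$, and
$1/R_*-1<1.3<14h/9$.

In both cases we have obtained
\[
|A|(\av R-R_*)\leq(1-h)|B|\av T.
\]
If $\av R>R_*$, Lemma~\ref{lem:absorb} now gives
$a(\av R-R_*)\leq|B|\av\Psi$. Otherwise this inequality is trivial.
By~\eqref{eq:split},
\[
(\sgn A)\tau\leq\frac{aR_*+4|B|}\gamma\leq\frac\mu w.
\]

It remains to apply Lemma~\ref{lem:mean}. Note that $0<\mu\leq|A|$. For
$A<0$, take $\tilde\tau=-\mu/w$, so that
$\gamma+\tilde\tau=c+(|A|-\mu)/w\geq c$. Since $dw/d\gamma=w/c$, the
product $w\tilde X$ is nondecreasing in $\gamma$. Hence
\[
\frac{d(1/w)}{d\tilde X}
=\frac1{w\tilde X}\left(1+\frac{|A|-\mu}{wc}\right)
\]
is nonincreasing in $\gamma$. Thus $1/w$ is convex in $\tilde X$, and its
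mean is at most the average of its end values.

For $A>0$, put $\tilde w=\gamma+\sqrt{\gamma^2+\mu}\in[2\gamma,w]$, and
take $\tilde\tau=\mu/\tilde w$ and $\tilde X=1/\tilde w$. Then
$\tilde\tau$ is linear in $\tilde X$, and the bound follows.
\end{proof}

For $n\geq3$ we shall take $Y=0$. For $n=2$, the quadratic formula gives
\begin{equation}
\cos^2x_{2,k}\geq\cos^2x_{2,2}
=\frac{v^2-v\sqrt{1-q/(2t^2)}}{2t^2+1}
\geq\frac{v^2-v}{2t^2},
\label{eq:x22}
\end{equation}
where we used $\sqrt{1-z}\leq1-z/2$ and $vq\geq2(v^2-v)$. The function
$\sqrt{v^2-v}$ is concave in $\beta$, since its derivative is
$(2v)^{-1}\sqrt{1+1/(4v^2-4v)}$.

\begin{lemma}\label{lem:upper-explicit}
Let $n\geq2$. In cases \textup{(II)} and \textup{(III)},
\[
d_{n,k}<\frac a{3\kappa}+\frac{4|B|}{t^2+1}.
\]
In case \textup{(I)},
\[
d_{n,k}\leq\frac aU+\frac{56Bt}{(14t-3)(t^2+2)},
\]
where
\[
U\coloneqq t^2+(2.723+0.37\beta)t+2.16+0.47\beta+\frac{0.2-0.15\beta}t.
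\]
\end{lemma}

\begin{proof}
In cases (II) and (III), $1.96\leq w/\gamma\leq2.01$ for
$\gamma\geq\gamma_2$, and~\eqref{eq:x22} allows $Y=1/4$ for $n=2$. The
harmonic mean of $\gamma_n$ and $\gamma_{n+1}$ is at least
$\kappa+n-10/9$. The assertion follows from Lemma~\ref{lem:upper},
because for $\kappa\leq2.51$
\[
\tfrac{41}{36}\cdot1.96\bigl(\kappa+\tfrac89\bigr)>3\kappa,
\quad
1.96\bigl(\kappa+\tfrac{17}9\bigr)>3\kappa,
\quad
\frac{8.04}{1.96(\kappa+\frac89)}<\frac4{\kappa+\frac12}.
\]

Consider case (I). Let $m_n=(c_n+c_{n+1})/2$, and let $H_n$ be the
harmonic mean of $w_n$ and $w_{n+1}$. From
$c_{n+1}-c_n=(\gamma_n+\frac12)/m_n$ we get
\begin{equation}
H_n=\Bigl(\gamma_n+\frac12+m_n\Bigr)\Bigl(1-\frac1{4m_n^2}\Bigr)
=w_{n+1}\Bigl(1-\frac1{2m_n}\Bigr).
\label{eq:H}
\end{equation}
As $w/\gamma$ increases, Lemma~\ref{lem:upper} becomes
\begin{equation}
d_{n,k}\leq\frac a{(1+\frac59Y)H_n}
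+\frac{4B}{\gamma_{n+1}\bigl(1-1/(2m_n)\bigr)}.
\label{eq:dH}
\end{equation}
For real $j\geq1$,
\begin{equation}
c_j^2=(2j+1+\beta)\Bigl(t^2+\frac{2j-5-\beta}4\Bigr)+\frac1{16}.
\label{eq:cj}
\end{equation}
Hence $c_2\geq2t$ and $c_3\geq2.5t$, so $m_2^2\geq5t^2$. Using
$t^2\geq3/2$, we find
\begin{align*}
m_2^2&=(6+\beta)\Bigl(t^2-\frac\beta4\Bigr)+\frac5{16}
-\frac{(t^2+3/2)^2}{4m_2^2}\\
&\geq(5.95+\beta)t^2-\frac{\beta(6+\beta)}4+0.0875.
\end{align*}
Squaring, and comparing the coefficients of $t^2$ and the remaining terms
separately, gives the first inequality in
\[
m_2\geq(2.436+0.205\beta)t-\frac{0.3\beta}t\geq\frac73t.
\]
Since $m_n$ increases with $n$, the last term of~\eqref{eq:dH} has the
stated bound. Furthermore, \eqref{eq:H} yields
\begin{equation}
H_2\geq t^2+(2.436+0.205\beta)t+1.454-\frac{0.164+0.3\beta}t.
\label{eq:H2}
\end{equation}

For $n=2$, define $Y$ by $\frac59Y=(0.291+0.17\beta)/t$. The inequality
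$tY\leq\sqrt{(v^2-v)/2}$ holds at $\beta=\pm1/2$, and so throughout by
concavity. Thus $Y\leq\cos x_{2,k}$. For fixed $\beta$, the quotient
$\gamma_2/(tc_2)$ decreases in $t$ by~\eqref{eq:cj}. Its value at
$\alpha=1/2$ gives
\[
\frac{\gamma_2Y}{c_2}\leq
\frac{1.8(0.291+0.17\beta)}{\sqrt{7/4+\beta/2}}<\frac12.
\]
So $Y$ is admissible. Multiplying~\eqref{eq:H2} by $1+\frac59Y$ and using
$1/t\leq\sqrt{2/3}$ in the term of order $t^{-2}$, we obtain
\[
(1+\tfrac59Y)H_2\geq t^2+(2.727+0.375\beta)t+2.16+0.47\beta
+\frac{0.2-0.15\beta}t\geq U.
\]

For $n\geq3$ we have $H_n\geq H_3$. By~\eqref{eq:cj},
$c_3\geq t\sqrt{7+\beta}$ and $c_4\geq(t+1/(4t))\sqrt{9+\beta}$. Hence
$m_3\geq2.73t$ and, by concavity in $\beta$,
$m_3\geq(2.723+0.37\beta)t+0.36/t$. Now~\eqref{eq:H} gives
\[
H_3\geq t^2+(2.723+0.37\beta)t+2.466+\frac{0.19}t\geq U.
\qedhere
\]
\end{proof}

\section{A lower bound for the lowest degree}
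\label{sec:lowest}

We now follow the first zero for $1\leq\nu\leq2$. Write $x_1=x_{1,1}$ and
$x_2=x_{2,1}$, and let a bar denote the mean with respect to $dX$ over
$[x_2,x_1]$. With $q_*\coloneqq v^2+v$, formula~\eqref{eq:explicit} gives
\begin{equation}
\cot^2x_1=\frac qp,
\quad
\cot^2x_2\geq\frac{q_*}p.
\label{eq:cot}
\end{equation}

\begin{lemma}\label{lem:convex}
The function $\gamma(X)$ is convex on $[x_2,x_1]$. Consequently
$\overline\gamma\leq\kappa$ and $\overline{1/\gamma}\geq1/\kappa$.
\end{lemma}

\begin{proof}
Let $\tilde u$ be the solution for some $\tilde\gamma>\gamma$. The
Wronskian identity shows that $\tilde u/u$ decreases up to the first zero
of $\tilde u$. So the average $\av g$ of a fixed decreasing function $g$
increases with $\gamma$.

The function averaged in~\eqref{eq:v2} decreases in $x\in(0,x_1)$ and
increases in $\gamma$. This is clear if $B\leq0$. If $B>0$, it follows
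from
\[
\bigl(\gamma^2-\tfrac1{16}\bigr)\cos^4x
\geq\bigl(\gamma_1-\tfrac12\bigr)^2\cos^4x_1
=\frac{q^2}4=3B+\frac{(1+4\beta)^2}{16}.
\]
Hence $-\gamma'(X)\sin X$ decreases with $X$, and so does $-\gamma'(X)$.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $b\coloneqq3+\min\{\beta,0\}$. Then
\[
\overline{\av\Psi}\leq\psi\coloneqq
\frac{0.6416\,p(p+1)(p+\frac12)^{3/2}}
{(p+b)\sqrt{(b-1)qq_*(p+b+1)(p+q+1)}}.
\]
\end{lemma}

\begin{proof}
Put $z=\sin^2x$, $Z=\sin^2X$, and $s=z/Z$. For $1\leq\nu\leq2$, the
Taylor coefficients of $P(z)={}_2F_1(-\nu,\nu+2\rho;p;z)$ of order at
least two are nonnegative. Thus $P$ is convex, and $P(z)/(Z-z)$ is
nonincreasing on $(0,Z)$.

The measure $u^2\,dx$ is proportional to $z^\alpha(1-z)^\beta P^2\,dz$.
In the variable $s$, it therefore has a nonincreasing density with
respect to the beta distribution with weight $s^{p-1}(1-s)^{b-1}$. Hence
the average of an increasing function is at most its expectation
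$\mathbb E$ under that distribution.

Since $1-z=\cos^2X+Z(1-s)$, the arithmetic--geometric mean inequality
gives $(1-z)^3\geq\frac{27}4Z(1-s)\cos^4X$. By
Lemma~\ref{lem:rational},
\[
\av\Psi\leq\frac{10}{9\sqrt3}\,\frac{\sin^3X}{\cos^2X}\,
\mathbb E\frac{s^2}{\sqrt{1-s}}.
\]
Here $10/(9\sqrt3)<0.6416$, and
\[
\mathbb E\frac{s^2}{\sqrt{1-s}}
\leq\Bigl(\mathbb Es^2\cdot\mathbb E\frac{s^2}{1-s}\Bigr)^{1/2}
=\frac{p(p+1)}{(p+b)\sqrt{(b-1)(p+b+1)}}.
\]
With $M=\sec x_1\sec x_2$, the mean of $\sin^3X/\cos^2X$ equals
\[
\frac{\cos x_2-\cos x_1}{x_1-x_2}(M-1)
\leq(M-1)\sin\frac{x_1+x_2}2\leq(M-1)\sqrt{1-1/M}.
\]
By~\eqref{eq:cot}, $M\leq(p+\frac12(q+q_*))/\sqrt{qq_*}$. Also
$q_*\geq q+2$, and $\sqrt{q_*}-\sqrt q\leq1$ because $q\geq1/3$. The mean
is therefore at most $(p+\frac12)^{3/2}/\sqrt{qq_*(p+q+1)}$.
\end{proof}

\begin{lemma}\label{lem:lower}
One has
\[
d_{1,1}\geq\frac aL+|B|\Bigl(\frac4\kappa-\frac\psi{t^2}\Bigr),
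\]
where $L\coloneqq3\kappa$ in cases \textup{(II)} and \textup{(III)}, and
in case \textup{(I)}
\begin{align*}
L\coloneqq{}&\kappa+(2.658+0.387\beta)t+1.28+0.387\beta\\
&-\frac{0.168+0.256\beta}t-\frac{0.8+0.45\beta}\kappa.
\end{align*}
\end{lemma}

\begin{proof}
By~\eqref{eq:split} and Lemmas~\ref{lem:mean}, \ref{lem:convex},
and~\ref{lem:psi}, it suffices to show that
$\overline{\av R/\gamma}\geq1/L$. In cases (II) and (III) this follows
from $R\geq1/3$.

In case (I), put $E\coloneqq\gamma\av{\cos^2x}$. As $F_1$ is convex and
decreasing, $\av R\geq F_1(\sqrt{E/\gamma})$. Lemma~\ref{lem:rational}
and the inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}
\overline{\av R/\gamma}\geq
\Bigl(\kappa+1.575\sqrt{\kappa\overline E}+0.45\overline E\Bigr)^{-1}.
\label{eq:jensen}
\end{equation}
Put $\omega\coloneqq-\gamma'(X)\sin X\cos X$ and
$\eta\coloneqq t^4/(t^4-\frac14)$. Since $A<0\leq B$,
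identity~\eqref{eq:v3} implies
\[
2E\leq\gamma+\eta\omega+A/\gamma.
\]

Let $\hat\gamma\geq\gamma$ be the chord of $\gamma$ on $[x_2,x_1]$.
Integration by parts gives
\[
\overline{\gamma+\eta\omega}
=\kappa+\eta\,\frac{\sin(x_1+x_2)\sin(x_1-x_2)}{2(x_1-x_2)^2}
+\overline{(\gamma-\hat\gamma)(1+\eta\cos2X)}.
\]
The last term is nonpositive, because
\[
1+\cos2X\geq\frac{2q}{2t^2-1}\geq\frac1{4t^4}=1-\frac1\eta.
\]
By~\eqref{eq:cot}, the fraction multiplying $\eta$ is at most
\[
\frac{\sin(x_1+x_2)}{2\sin(x_1-x_2)}
\leq\frac{\sqrt{q_*}+\sqrt q}{2(\sqrt{q_*}-\sqrt q)}
=v-\frac12+\sqrt{v^2-v}\leq1.688+0.72\beta.
\]
For the last step, bound the concave function by its tangent at
$\beta=1/4$. Thus
$2\kappa\overline E\leq\kappa^2+A+\kappa\eta(1.688+0.72\beta)$.

Now $\kappa^2+A$ is given by~\eqref{eq:cj} with $j=3/2$. Moreover,
\[
\kappa\eta=t^2+\frac12+\frac1{4t^2-2},
\quad
\frac{1.688+0.72\beta}{4t^2-2}
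\leq\frac{1.688+0.72\beta}{5+2\beta}\leq0.342.
\]
It follows that
\[
\kappa\overline E\leq V\coloneqq(2.844+0.86\beta)t^2-0.375-0.57\beta.
\]
Since $\sqrt V\leq\frac78t+2V/(7t)$, the expression in parentheses
in~\eqref{eq:jensen} is at most
\[
\kappa+1.378125\,t+0.45V\Bigl(\frac1t+\frac1\kappa\Bigr).
\]
On writing $V/\kappa=2.844+0.86\beta-(1.797+\beta)/\kappa$, we see that
this is at most $L$, term by term.
\end{proof}

\section{Sharpness of the shifts}
\label{sec:completion}

Two elementary estimates are needed to compare the bounds in case (I).

\begin{lemma}\label{lem:UL}
In case \textup{(I)}, $t\kappa(1/L-1/U)\geq1/18$.
\end{lemma}

\begin{proof}
We have
\[
U-L=(0.065-0.017\beta)t+0.38+0.083\beta
+\frac{0.368+0.106\beta}t+\frac{0.8+0.45\beta}\kappa,
\]
and
\begin{align*}
0<L\leq L_0&\coloneqq t^2+(2.658+0.387\beta)t+1.78+0.387\beta,\\
0<U\leq U_0&\coloneqq t^2+(2.723+0.37\beta)t+2.33+0.35\beta.
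\end{align*}
For fixed $t$, the function $18t\kappa(U-L)-L_0U_0$ is concave in
$\beta$. At $\beta=-1/2$ and $\beta=1/2$ it is bounded below,
coefficient by coefficient, by
\begin{gather*}
0.32t^4+1.09t^3-3.67t^2+4.05t-0.59,\\
1.82t^3-4.69t^2+9.36t-1.16,
\end{gather*}
respectively. For $t\geq1$ these are at least $t(1.41t^2-3.67t+3.46)$ and
$t(1.82t^2-4.69t+8.2)$. Both quadratics have negative discriminant.
\end{proof}

\begin{lemma}\label{lem:Bpsi}
In case \textup{(I)}, $B\kappa\psi/t\leq0.0525a+1.37B$.
\end{lemma}

\begin{proof}
Put $\delta\coloneqq\max\{-\beta,0\}$ and
\[
\chi\coloneqq\frac{0.174}{1-4\delta/3},
\quad
\Pi\coloneqq\frac{p(p+1)(p+\frac12)^{3/2}}{(p+2)\sqrt{p+4}}.
\]
We first show that $\kappa\psi/t\leq\chi\Pi$. Recall that
$\kappa/t=(p+q+2)/\sqrt{2(p+q+1)}$. For fixed $p$ and $\beta\geq0$, the
quantity $\kappa\psi/t$ decreases with $\beta$. For $\beta\leq0$ it
equals
\[
\frac{0.6416\,p(p+1)(p+\frac12)^{3/2}}
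{(p+2-\delta)\sqrt{2(2-\delta)(1-\delta)q_*(p+4-\delta)}},
\]
which is less than $0.174\,\Pi$ at $\delta=0$.

By concavity, $q_*\geq(2+\sqrt2)(1-0.41\delta)$. As $p\geq3/2$, the
square of the denominator, divided by its value at $\delta=0$, is at
least $\prod(1-e_i\delta)$, where the $e_i$ are
$\frac27,\frac27,\frac12,1,0.41,\frac2{11}$. Their sum is less than
$8/3$, and $1-e_i\delta\geq(1-4\delta/3)^{3e_i/4}$ by Bernoulli's
inequality. This proves the claim.

Next, the inequality $\sqrt r\leq(3r+1)/(r+3)$, valid for $0\leq r\leq1$,
gives
\[
\Pi\leq\frac{(\alpha+1)(\alpha+2)(\alpha+\frac32)(8\alpha+19)}
{(\alpha+3)(8\alpha+33)}\leq1.05\alpha^2+1.9.
\]
Indeed, after clearing the denominator, the difference of the last two
members is
\[
(\alpha-2.75)^2(0.4\alpha^2+7.05\alpha+17.4)+3.184375\alpha-0.4875>0.
\]
Since $\alpha^2=4a+4-15\beta^2$, we arrive at
\[
\frac{B\kappa\psi}t\leq
0.2625\,\chi(1-4\delta^2)a+\chi(6.1-15.75\delta^2)B.
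\]
Finally, $\chi(1-4\delta^2)\leq0.2$ and
$\chi(6.1-15.75\delta^2)\leq1.37$. Each of these reduces to the
positivity of a quadratic in $\delta$ with negative discriminant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lowest}]
Let $n\geq2$. The number $\psi$ increases with $p$ and decreases with
$\beta$. In cases (II) and (III) it is therefore at most its value at
$p=3/2$, $\beta=-0.52$, which is less than $1/3$. On the other hand,
\[
t^2\Bigl(\frac4\kappa-\frac4{t^2+1}\Bigr)
=\frac2{t^2+\frac32+\frac1{2t^2}}>\frac12.
\]
Lemmas~\ref{lem:upper-explicit} and~\ref{lem:lower} give
$d_{n,k}<d_{1,1}$.

In case (I), the same lemmas, together with Lemmas~\ref{lem:UL}
and~\ref{lem:Bpsi}, give
\begin{equation}
t\kappa(d_{1,1}-d_{n,k})\geq0.003a+B\frac{C(t)}{D(t)},
\label{eq:final}
\end{equation}
where $D(t)=(14t-3)(t^2+2)$ and
\begin{align*}
C(t)&=12t(7t-t^2-2)-1.37D(t)\\
&=-31.18t^3+88.11t^2-62.36t+8.22.
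\end{align*}
The cubic $C$ is concave on $[1.2,1.75]$ and positive at both ends. Hence
the right-hand side of~\eqref{eq:final} is positive for $t\leq1.75$.

For $t=1.75+s$ with $s\geq0$, the polynomial $C+0.52sD$ has positive
coefficients in $s$, so $C/D>-0.52s$. Also
$\alpha\geq2t^2-3.5\geq2.625+7s$. Thus $a>0$ and
\[
0.003a\geq0.012B(\alpha^2-4)\geq0.52Bs.
\]
So the right-hand side of~\eqref{eq:final} is positive here as well.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:up} and~\ref{thm:down}]
The conditions on $\beta$ are necessary by the argument
of~\cite[Section~7]{CR}. Symmetry and the Mehler--Heine formula give, for
every real $\sigma$,
\[
\lim_{n\to\infty}
\bigl[(n+1+\sigma)\theta_{n+1,n}-(n+\sigma)\theta_{n,n}\bigr]
=\pi+j_{\beta,1}-j_{\beta,2}.
\]
This number has the sign of $B$ by~\cite[Lemma~7.1]{CR}.

By~\eqref{eq:factor}, inequality~\eqref{eq:up} is equivalent to
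$\sigma\leq\inf s_{n,k}$. Let $B\geq0$. If $A+3B\geq0$, then
$\Phi=(A+3B)R+B(T-3R)\geq0$. So $s_{n,k}\geq\rho$ by
Lemma~\ref{lem:mean}, and the infimum is $\rho$ by~\eqref{eq:limit}. If
$A+3B<0$ and $A+15B\leq0$, Proposition~\ref{prop:lowest} shows that it is
$s_{1,1}$. If $A+3B<0<A+15B$, then $B>0$, and
Proposition~\ref{prop:between} shows that it is $s_{N,1}$.

Likewise, \eqref{eq:down} is equivalent to $\sigma\geq\sup s_{n,k}$. For
$B\leq0$, the same three arguments apply with the signs reversed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
The preceding proof shows that $S_\uparrow=\inf_ns_{n,1}$ and
$S_\downarrow=\sup_ns_{n,1}$, which is the first assertion.

Suppose that $|\beta|\leq1/2$ and $\alpha^2+3\beta^2>1$. Then $\Phi$ is
negative near the origin, so $s_{n,1}<\rho$ for large $n$. Moreover,
$\tau_1>\inf\Phi/\gamma_1$ for $\gamma>\gamma_1$. Thus every $s_{n,1}$
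exceeds $\sigma_\uparrow$, and $S_\uparrow$ is one of these numbers. The
decreasing case is symmetric.

At a point with $A+3B=0$ and $B\ne0$, one has $B\Phi>0$, so
$B(s_{n,1}-\rho)>0$ for all $n$. By continuity, any finite number of
these inequalities persist near that point. Since $b_N<0$, the third
assertion follows.
\end{proof}

\section{Bounds in terms of Bessel zeros}
\label{sec:bessel}

The optimal shifts may be used in place of $\sigma_\uparrow$ and
$\sigma_\downarrow$ in~\cite[Corollary~8.1]{CR}.

\begin{corollary}\label{cor:bessel}
For $n\geq1$ and $1\leq k\leq n$,
\begin{align*}
(n+S_\uparrow)\theta_{n,k}&\leq j_{\alpha,k},\quad|\beta|\leq\tfrac12,\\
(n+S_\downarrow)\theta_{n,k}&\geq j_{\alpha,k},\quad|\beta|\geq\tfrac12.
\end{align*}
\end{corollary}

\begin{proof}
For fixed $k$, both sequences are monotone in $n$. They tend to
$j_{\alpha,k}$ by the Mehler--Heine formula~\cite[Theorem~8.1.1]{Szego}.
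\end{proof}

For $(\alpha,\beta)=(0,1/2)$ one has $S_\uparrow=3/4$ and
$S_\downarrow=s_{1,1}=0.7600\ldots$, so
\[
\frac{j_{0,k}}{n+0.7601}<\theta_{n,k}\leq\frac{j_{0,k}}{n+3/4}.
\]
The lower bound in~\cite[Section~8]{CR} has the shift
$11/14=0.7857\ldots$. The present enclosure is less than one third as
wide, for every $n$ and $k$.

\section{Concluding remarks}

The two ellipses are the curves on which the first two Taylor
coefficients of the profile vanish:
\[
\Phi(x)=\frac{A+3B}3+\frac{2(A+15B)}{15}x^2+O(x^4).
\]
The first coefficient decides whether the spectral shift is optimal. When
it is not, the second selects the method of proof. Between the ellipses
the profile is monotone, so the largest zero is extremal in each degree.
Beyond the second ellipse it need not be extremal in a given degree, but
degree one dominates all the others.

The second ellipse marks a sufficient condition for the critical degree
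to be one. The exact condition is $s_{1,1}\leq s_{2,1}$ in the last two
cases of Theorem~\ref{thm:up}, and the reverse inequality in those of
Theorem~\ref{thm:down}. Finally, $S_\uparrow$ and $S_\downarrow$ are
optimal for the orderings~\eqref{eq:up} and~\eqref{eq:down}. We do not
assert that they are optimal for the weaker inequalities of
Corollary~\ref{cor:bessel}.

\end{document}
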